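\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[A splitting proof for random piecewise convex maps]{Invariant measures for random piecewise convex maps: a short proof by splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Inoue and Toyokawa that a random piecewise convex map has a conservative and ergodic $\sigma$-finite invariant measure equivalent to the Lebesgue measure. After a term of rank one is subtracted, the transfer operator still preserves non-negative non-increasing functions. The invariant density is a geometric series in the remainder, and one telescoping sum gives both conservativity and ergodicity. The proof uses no inducing, compactness or ergodic theorem, and it removes the integrability hypothesis of the original statement. The known estimates on the size of the measure also follow.
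\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The statistical study of a non-singular system, deterministic or random, usually starts from an absolutely continuous invariant measure. When orbits linger near a fixed point, this measure may be infinite. The standard example is the map of Liverani, Saussol and Vaienti \cite{LSV}, with branches $x(1+2^{\al}x^{\al})$ on $[0,\frac12]$ and $2x-1$ on $(\frac12,1]$. Its invariant density behaves like $x^{-\al}$ near $0$ (see \cite{Th}), so it is integrable only for $\al<1$.

This paper concerns i.i.d.\ compositions of interval maps with two increasing convex branches. Lasota and Yorke \cite{LY} treated a single piecewise convex map that expands at the origin, using the fact that its transfer operator preserves non-increasing densities. Inoue \cite{I0,I} treated more general deterministic maps. For random maps, Inoue and Toyokawa \cite[Theorem 3.1]{IT} obtained a Lebesgue-equivalent, conservative and ergodic $\sigma$-finite invariant measure, together with bounds on its density. Their class allows uncountably many maps, indifferent fixed points, contracting branches, and critical or flat points.

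The proof in \cite{IT}, which is the only one we know of, goes through the first return operator on $[\frac12,1]$. That operator is written as an average over infinite sequences of parameters, and its iterates are bounded by derivative estimates on random partitions, under an integrability condition. Earlier theorems then supply its invariant density, the ergodicity of the individual return maps, and the passage back to the original system. A further computation on the partitions gives the lower bound on the density.

We work instead with one step of the averaged transfer operator $P$. Put
\[
\psi=P1_{(0,1/2]},\qquad Qf=Pf-f(\hf)\psi .
\]
If $f$ is non-negative and non-increasing, then so is $Qf$, and a single inequality shows that $Q^nf$ loses all its mass. It follows that
\[
h=\sum_{n=0}^{\infty}Q^n\psi
\]
is an invariant density. It is non-increasing because every term is, and its lower bound is the first term. The same loss of mass forces every bounded function $\vphi$ with $P^*\vphi\le\vphi$ to be constant, which gives conservativity and ergodicity together. Only elementary facts on integration and concave functions are used, and the integrability condition is not needed.

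The argument has several antecedents. The cone of non-increasing functions comes from \cite{LY}. Removing a term of rank one and summing the powers of the remainder is the regeneration method of Athreya and Ney \cite{AN} and Nummelin \cite{N} for Harris chains. Their minorization condition fails in our class, which contains deterministic maps; our observation is that it does hold on the cone, with a point evaluation as the coefficient. The series for $h$ is akin to the formula of Gel'fond \cite{Ge} and Parry \cite{Pa} for $\beta$-transformations (see \cite{Su} for random versions). The closest recent method is the coupling of Cui and Lepp\"anen \cite{CL}, who subtract constants from non-increasing densities after suitable blocks of random convex maps and obtain exponential loss of memory. They assume expansion on average at the origin and exclude critical points, and their invariant measure is finite, so their results do not contain the theorem considered here.

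\subsection{Notation}
Sets and functions are Borel measurable, $\lam$ is the Lebesgue measure on $X=[0,1]$, and $1_A$ is the indicator of $A$. We write $\int_a^bf$ for the integral of $f$ over $(a,b]$ with respect to $\lam$, and $\int f$ for $\int_0^1f$. The symbol $\E$ denotes integration over the random parameters, and $1/\infty=0$.

\subsection{Organization}
The model and its transfer operator are described in \S\ref{sec2}. In \S\ref{sec3} we prove the main result, Theorem \ref{Thm1}, and then deduce the two size estimates of \cite{IT}. Two examples are given in \S\ref{sec4}.

\section{The model and its transfer operator}\label{sec2}

Let $(\mb A,\nu_{\mb A})$ and $(\mb B,\nu_{\mb B})$ be probability spaces. At each step a pair $(\al,\beta)$ is drawn independently with law $\nu_{\mb A}\times\nu_{\mb B}$, and we apply the map $T_{\al,\beta}:X\to X$ given by
\[
T_{\al,\beta}x=
\begin{cases}
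\tau_{\al}(x) &x\in[0,\frac12],\\
S_{\beta}(x) &x\in(\frac12,1].
\end{cases}
\]
Following \cite{IT}, we call this system a \emph{random piecewise convex map} if the conditions below hold, the last two for almost all parameters.
\begin{enumerate}
\item[(0)] $T_{\al,\beta}x$ is measurable in each of $\al$, $\beta$ and $x$.
\item[(1)] $\tau_\al$ is continuous on $[0,\frac12]$, $S_\beta$ extends continuously to $[\frac12,1]$, and both are $C^1$ in the interior. Moreover $\tau_\al(0)=S_\beta(\frac12)=0$ and $\tau_\al(\frac12)=1$.
\item[(2)] $\tau_\al'$ is non-decreasing and greater than $1$ on $(0,\frac12)$, and $S_\beta'$ is non-decreasing and positive on $(\frac12,1)$.
\end{enumerate}
We discard the exceptional parameters. The one-sided derivative $\tau_\al'(\frac12)$ may be infinite. Two further conditions appear in \cite{IT}, of which the first implies the second:
\[
\text{(A)}\quad\operatorname*{ess\,sup}_{\al}\tau_\al'(\hf)<\infty,
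\qquad\qquad
\text{(B)}\quad\E\Big[\big(\hf-\tau_\al^{-1}(\hf)\big)^{-1}\Big]<\infty .
\]
We assume neither.

For $x\in X$, define the inverse branches
\[
u_\al(x)=\tau_\al^{-1}(x),\qquad v_\beta(x)=S_\beta^{-1}\big(\min\{x,S_\beta(1)\}\big).
\]
They map $X$ onto $[0,\frac12]$ and $[\frac12,1]$ respectively. They are continuous, non-decreasing and concave, and hence absolutely continuous. Their left derivatives $u_\al'$ and $v_\beta'$ are non-negative, non-increasing and at most $1/(2x)$ at every $x\in(0,1]$. By (1) and (2), we have $x/2\le u_\al(x)<x$ on $(0,1]$ and $u_\al'>0$ on $(0,1)$.

These four functions are jointly measurable in the parameter and $x$. Indeed, $u_\al(x)$ is continuous in $x$, and it is measurable in $\al$ because $u_\al(x)\le y$ is equivalent to $x\le\tau_\al(y)$. The same reasoning applies to $v_\beta$, and the derivatives are limits of difference quotients.

The transfer operator $P$ on $L^1(X,\lam)$ is determined by
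\[
\int Pf\cdot\vphi=\int f\cdot P^*\vphi,\qquad P^*\vphi=\E[\vphi\circ T_{\al,\beta}],\qquad\vphi\in L^\infty(X,\lam).
\]
In particular $\int Pf=\int f$. A change of variables on each branch gives
\begin{equation}\label{eq:P}
Pf(x)=\E\big[f(u_\al(x))\,u_\al'(x)+f(v_\beta(x))\,v_\beta'(x)\big].
\end{equation}
We use \eqref{eq:P} to define $Pf(x)$ at \emph{every} $x\in(0,1]$, for every $f\ge0$ on $(0,1]$. By monotone convergence, this agrees with the usual extension of $P$ to non-integrable functions. For integrable $f\ge0$, integrating \eqref{eq:P} gives
\begin{equation}\label{eq:flux}
\int_0^xPf=\int_0^xf-\E\int_{u_\al(x)}^xf+\E\int_{1/2}^{v_\beta(x)}f .
\end{equation}
The last two intervals of integration have mean lengths
\[
d(x)=\E\big[x-u_\al(x)\big],\qquad e(x)=\E\big[v_\beta(x)-\hf\big].
\]
The inequality $u_\al(x)<x$ and bounded convergence show that
\begin{equation}\label{eq:de}
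d(x)>0\quad\text{for all }x\in(0,1],\qquad\lim_{x\downarrow0}e(x)=0 .
\end{equation}

\section{Equivalent $\sigma$-finite invariant measures}\label{sec3}

A $\sigma$-finite measure $\mu$ with density $h$ is \emph{invariant} if $Ph=h$. Suppose that $\mu$ is also equivalent to $\lam$. It is \emph{conservative} if $P^*\vphi\le\vphi$ implies $P^*\vphi=\vphi$ for $\vphi\in L^\infty(X,\lam)$. It is \emph{ergodic} if $P^*1_E=1_E$ implies that $E$ or its complement is null. These relations are understood almost everywhere.

\begin{theorem}\label{Thm1}
Every random piecewise convex map has a conservative and ergodic $\sigma$-finite invariant measure $\mu$ equivalent to $\lam$. It can be chosen with a density $h$ such that $h(\frac12)=1$ and
\begin{enumerate}
\item[(D)] $h$ is non-increasing on $(0,1]$;
\item[(U)] $h$ is bounded on $[\varepsilon,1]$ for every $\varepsilon\in(0,1)$;
\item[(L)] $h\ge\E[1/\tau_\al'(\frac12)]$ on $(0,1]$. In particular, $h$ is bounded away from zero under \textup{(A)}.
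\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{IT}, where (B) is assumed and (D) is stated on $(0,\frac12)$. A conservative and ergodic Markov operator has at most one equivalent $\sigma$-finite invariant measure up to a constant factor \cite[Chapter VI]{F}. So under (B), $\mu$ is a multiple of the measure constructed in \cite{IT}. The proofs below do not use this fact.
\end{remark}

The next two results describe the size of $\mu$ near $0$. They give \cite[Theorems 3.2 and 3.3]{IT} without the condition (A); see Remark \ref{rem:size} for the translation of the first.

\begin{theorem}\label{Thm2}
Let $\mu$ and $h$ be as in Theorem \ref{Thm1}, and put $\kappa=2\mu((\frac12,1])>0$. For every $x\in(0,1]$,
\begin{equation}\label{eq:size}
\kappa\,e(x)\le\E\,\mu\big((u_\al(x),x]\big)\le e(x)
\qquad\text{and}\qquad h(x)\le\frac{e(x)}{d(x)} .
\end{equation}
In particular, if $\mb A=\{\al\}$, $x_n=u_\al^n(1)$ and $X_n=(x_{n+1},x_n]$, then $\kappa\,e(x_n)\le\mu(X_n)\le e(x_n)$ for all $n\ge0$.
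\end{theorem}

\begin{theorem}\label{Thm3}
Let $c\in(0,\frac12)$, and let $\tau_1,\tau_2$ be left branches satisfying \textup{(1)} and \textup{(2)}. Suppose that $\tau_\al\le\tau_1$ on $(0,c)$ almost surely, and that $\tau_\al\ge\tau_2$ on $(0,c)$ with probability $p>0$. Let $h_i$ be the density given by Theorem \ref{Thm1} when every $\tau_\al$ is replaced by $\tau_i$. Then there is $M>0$ such that $M^{-1}h_1\le h\le Mh_2$ on $(0,\frac12]$.
\end{theorem}

We prepare two lemmas. Let $\cone$ be the cone of non-negative, non-increasing, integrable functions on $(0,1]$. Its elements are functions rather than equivalence classes, so $f(\frac12)$ is a well-defined finite number. Put
\[
\psi=\E[u_\al'],\qquad Qf=Pf-f(\hf)\psi\quad(f\in\cone).
\]
Then $\psi\in\cone$, $\int\psi=\frac12$, $\psi>0$ on $(0,1)$, and $\psi(1)=\E[1/\tau_\al'(\frac12)]$.

\begin{lemma}\label{lem1}
If $f\in\cone$, then $Qf\in\cone$ and $\int Qf=\int f-\frac12f(\frac12)$.
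\end{lemma}

\begin{proof}
By \eqref{eq:P},
\[
Qf=\E\Big[\big(f\circ u_\al-f(\hf)\big)\,u_\al'+(f\circ v_\beta)\,v_\beta'\Big].
\]
All four factors are non-increasing and non-negative, the first because $u_\al\le\frac12$. Hence $Qf$ has the same two properties. Its integral follows from $\int Pf=\int f$ and $\int\psi=\frac12$.
\end{proof}

\begin{lemma}\label{lem2}
Let $f\in\cone$. Then $Gf:=\sum_{n\ge0}Q^nf$ is finite on $(0,1]$, and
\[
\lim_{n\to\infty}\int Q^nf=0,\qquad Gf(\hf)=2\int f .
\]
\end{lemma}

\begin{proof}
Write $f_n=Q^nf$. By Lemma \ref{lem1}, $f_n\in\cone$ and
\begin{equation}\label{eq:mass}
\sum_{n<N}f_n(\hf)=2\int f-2\int f_N\le2\int f .
\end{equation}
Fix $x\in(0,1]$. Since $f_{n+1}\le Pf_n$ and $f_n$ is non-increasing, \eqref{eq:flux} gives
\[
\int_0^xf_{n+1}\le\int_0^xf_n-d(x)f_n(x)+e(x)f_n(\hf).
\]
Summing over $n<N$ and using \eqref{eq:mass}, we obtain
\begin{equation}\label{eq:key}
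\int_0^xf_N+d(x)\sum_{n<N}f_n(x)\le\int_0^xf+2e(x)\int f .
\end{equation}
As $d(x)>0$, this shows that $Gf(x)<\infty$. Hence $\int_x^1f_N\le f_N(x)\to0$, so $\limsup_N\int f_N$ is at most the right side of \eqref{eq:key}. By \eqref{eq:de}, that side tends to $0$ as $x\downarrow0$. Thus $\int f_N\to0$, and \eqref{eq:mass} gives the value of $Gf(\frac12)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $h=G\psi$ and $d\mu=h\,d\lam$. By the two lemmas, $h$ is non-increasing and finite on $(0,1]$, and $h(\frac12)=2\int\psi=1$. This gives (D), (U) and $\sigma$-finiteness. The inequality $h\ge\psi$ gives (L) and the equivalence of $\mu$ and $\lam$. Invariance follows from monotone convergence:
\[
Ph=\sum_{n\ge0}\Big(Q^{n+1}\psi+(Q^n\psi)(\hf)\,\psi\Big)=(h-\psi)+h(\hf)\psi=h .
\]

Now let $\vphi\in L^\infty(X,\lam)$ satisfy $w:=\vphi-P^*\vphi\ge0$. For $f\in\cone$ and $f_n=Q^nf$, the relation $Pf_n=f_{n+1}+f_n(\frac12)\psi$ gives
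\[
\int f_nw=\int f_n\vphi-\int f_{n+1}\vphi-f_n(\hf)\int\psi\vphi .
\]
Summing over $n$ and applying Lemma \ref{lem2}, we get
\begin{equation}\label{eq:tel}
\int Gf\cdot w=\int f\vphi-2\Big(\int f\Big)\Big(\int\psi\vphi\Big).
\end{equation}
For $f=\psi$ the right side vanishes. Since $G\psi=h>0$ almost everywhere, $w=0$, and so $\mu$ is conservative. Taking $f=1_{(0,t]}$ in \eqref{eq:tel} now gives $\int_0^t\vphi=2t\int\psi\vphi$ for every $t\in(0,1]$. Hence $\vphi$ is constant almost everywhere. For $\vphi=1_E$ this proves ergodicity.
\end{proof}

\begin{remark}
(I) An unbounded $\vphi\ge0$ with $P^*\vphi\le\vphi$ is constant as well, since each truncation $\min\{\vphi,k\}$ satisfies the same inequality.

(II) The bound (L) detects exactly when $h$ is bounded away from zero. Indeed, $u_\al(x)\ge x/2$, $v_\beta(x)\ge x$ and $v_\beta'(x)\le1/(2x)$ by concavity, so
\[
h(x)=Ph(x)\le h(x/2)\psi(x)+\frac{h(x)}{2x}.
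\]
Thus $\psi\le h\le3h(\frac38)\psi$ on $[\frac34,1]$. Left derivatives of concave functions are left continuous, so $\psi(x)\to\psi(1)$ as $x\uparrow1$. Therefore $\operatorname{ess\,inf}h>0$ if and only if $\tau_\al'(\frac12)<\infty$ with positive probability.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Integrating $h=Ph$ over $(x,1]$ gives
\[
\mu\big((x,1]\big)=\E\,\mu\big((u_\al(x),\hf]\big)+\E\,\mu\big((v_\beta(x),1]\big).
\]
All terms are finite, and rearranging them gives the usual balance of outflow and inflow,
\begin{equation}\label{eq:bal}
\E\,\mu\big((u_\al(x),x]\big)=\E\,\mu\big((\hf,v_\beta(x)]\big).
\end{equation}
By (D), the mean of $h$ over $(\frac12,v_\beta(x)]$ is at most $h(\frac12)=1$. It is at least the mean over $(\frac12,1]$, which is $\kappa$. So the right side of \eqref{eq:bal} lies between $\kappa e(x)$ and $e(x)$. By (D) again, the left side is at least $h(x)d(x)$.
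\end{proof}

\begin{remark}\label{rem:size}
In \cite[Theorem 3.2]{IT}, $\eta(\beta)$ is defined by $S_\beta(1)\in X_{\eta(\beta)}$, and $\mu(X_n)$ is compared with the expectation of a function of $\beta$. In our notation, that function is $v_\beta(x_{n-1})-\frac12$ where $\eta(\beta)<n$, and it is $1$ elsewhere. In the second case $v_\beta(x_{n-1})=1$, so the expectation lies between $e(x_{n-1})$ and $2e(x_{n-1})$. Moreover $e(x_n)\le e(x_{n-1})\le2e(x_n)$, because $e$ is non-decreasing and concave, $e(0)=0$, and $x_n\le x_{n-1}\le2x_n$. Hence the two estimates agree up to constants.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Let $d_i$ and $\kappa_i$ be the quantities $d$ and $\kappa$ for the system with left branch $\tau_i$. The function $e$ is the same for all three systems. Let $0<x<c/2$ and $y=\tau_1(x)$, so that $x<y\le2x<c$. Then $u_\al(y)\ge x$ almost surely. Since $\tau_1'\le4$ on $(0,\frac14]$ by convexity, we also have $y-x\le4(x-\tau_1^{-1}(x))=4d_1(x)$. By \eqref{eq:size} and (D),
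\[
\kappa\,e(x)\le\kappa\,e(y)\le\mu\big((x,y]\big)\le4h(x)d_1(x).
\]
The same argument for the system with left branch $\tau_2$, with $y=\tau_2(x)$, gives $\kappa_2e(x)\le4h_2(x)d_2(x)$. The hypothesis on $\tau_2$ gives $d(x)\ge p\,d_2(x)$. Hence, by the last inequality in \eqref{eq:size},
\[
h_1\le\frac{e}{d_1}\le\frac4\kappa\,h,\qquad
h\le\frac{e}{p\,d_2}\le\frac{4}{p\kappa_2}\,h_2\qquad\text{on }(0,c/2).
\]
On $[c/2,\frac12]$ all three densities are bounded and at least $1$.
\end{proof}

\section{Examples}\label{sec4}

\subsection{Intermittent maps with heavy-tailed exponents}
Let $\mb A=(0,\infty)$ and $\tau_\al(x)=x(1+2^\al x^\al)$, with any right branches satisfying (0)--(2). The number $t=\frac12-\tau_\al^{-1}(\frac12)$ satisfies
\[
2t=(1-2t)^{\al+1}\le\exp(-2\al t)\le\frac1{2\al t},
\]
so $1/t\ge2\sqrt\al$. Thus (A) and (B) both fail when $\E\sqrt\al=\infty$. Theorem \ref{Thm1} applies to every $\nu_{\mb A}$, and it gives $h\ge\E[1/(\al+2)]>0$.

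\subsection{Linear maps with contracting right branches}
As in \cite[\S4.1]{IT}, take $\tau(x)=2x$ and $S_\beta(x)=2^{-\beta}(2x-1)$ with $\beta\in\{1,2,\dots\}$. Here $\psi=\frac12$, and $Q$ preserves the functions in $\cone$ that are constant on each $X_n=(2^{-n-1},2^{-n}]$. So $h$ is constant on each $X_n$, and its value on $X_0$ is $Ph(1)=\frac12h(\frac12)=\frac12$. Since $v_\beta(x)-\frac12=\frac12\min\{1,2^\beta x\}$, the identity \eqref{eq:bal} gives
\[
\mu(X_n)=\tfrac14\,\E\min\{1,2^{\beta-n}\}\qquad(n\ge0).
\]
This is an exact form of \cite[Proposition 4.1]{IT}. Summing over $n$ gives $\mu(X)=\frac14(\E\beta+2)$, so $\mu$ is finite exactly when $\E\beta<\infty$.

\end{document}
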